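# A short proof of Selinger's characterization of canonical Thurston obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selinger characterized the canonical obstruction of a Thurston map in purely topological terms. We give a short proof, valid for all marked sets and all orbifolds. Its core is one length–area inequality, followed by a count of the zeros of a quadratic differential. It uses neither the augmented Teichmüller space nor Thurston's theorem.

## 1. The theorem

### Definitions

A *Thurston map* is an orientation-preserving branched cover $f:S^2\to S^2$ of degree $d\ge2$, together with a finite set $Q\supset f(Q)$ that contains the critical values. The postcritical set $P_f\subset Q$ consists of the critical values of all iterates. We call $f$ a *$(2,2,2,2)$-map* if its orbifold has this signature, that is, if $|P_f|=4$ and all local degrees of all iterates are at most $2$.

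A *curve* is a homotopy class of simple closed curves in $S^2\setminus Q$ that are *essential*: they have at least two points of $Q$ on each side. We assume $|Q|\ge4$, since otherwise there are no curves and nothing to prove. Two curves *cross* if they have no disjoint representatives. A *multicurve* is a set of pairwise non-crossing curves; it has at most $|Q|-3$ elements.

A *lift* of $\gamma$ is a component of $f^{-1}(\gamma)$. Thurston's linear operator on formal sums of curves is
$$T\gamma=\sum_{\delta\text{ essential lift of }\gamma}\frac{\delta}{\deg(f:\delta\to\gamma)}.$$
The operator of $f^k$ is $T^k$. We regard formal sums as functions on the set of curves and compare them coefficientwise.

For a multicurve $\Gamma$, let $M_\Gamma$ be the $\Gamma\times\Gamma$ block of $T$. Then $\Gamma$ is an *obstruction* if $M_\Gamma$ has spectral radius at least $1$. An obstruction is *simple* if no ordering of its curves gives
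$$M_\Gamma=\begin{pmatrix}M_{11}&0\\ M_{21}&M_{22}\end{pmatrix}$$
with $M_{11}$ of spectral radius less than $1$. A multicurve is *completely invariant* if it equals the set of classes of its essential lifts.

Fix a complex structure on $S^2$, and let $X_n$ be $S^2\setminus Q$ with the pullback of this structure by $f^n$. Let $\ell_n(\gamma)$ be the hyperbolic length of $\gamma$ in $X_n$. The *canonical obstruction* is
$$\Gamma_f=\{\gamma:\ell_n(\gamma)\to0\}.$$

We recall Pilgrim's decomposition [P2] along a completely invariant multicurve $\Gamma$, which may be empty. A *piece* is a component $S$ of $S^2\setminus\Gamma$. Collapsing each complementary disc of $S$ to a point gives a sphere $\hat S$, a map $\kappa:S^2\to\hat S$, and a marked set $Q_S=\kappa(Q)$.

Let $f^{-1}(\Gamma)$ denote the full preimage. Exactly one component $S'$ of $S^2\setminus f^{-1}(\Gamma)$ becomes isotopic to $S$ rel $Q$ when its complementary discs containing at most one point of $Q$ are filled in. Collapsing all complementary discs of $S'$ therefore gives a map $\kappa':S^2\to\hat S$ with $\kappa'=\kappa$ on $Q$.

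The image $f(S')$ is a piece, the *successor* of $S$, and $f|_{S'}$ induces a branched cover between the collapsed spheres. If $S$ has period $p$ under succession, its *first-return map* $F:(\hat S,Q_S)\to(\hat S,Q_S)$ is the map induced in this way by $f^p$. It is a homeomorphism or a Thurston map.

A $(2,2,2,2)$-map $F$ lifts to the torus that is the double cover branched over $P_F$. Let $L_F$ be the induced integer matrix on first homology, defined up to sign.

Call $F$ **good** if one of the following holds.

1. $F$ is a homeomorphism.
2. $F$ is a Thurston map that is not a $(2,2,2,2)$-map and has no obstruction.
3. $F$ is a $(2,2,2,2)$-map, every curve of every simple obstruction for $F$ has two points of $P_F$ on each side, and the eigenvalues of $L_F$ are equal or non-integer.

Call a multicurve **admissible** if it is completely invariant and all its first-return maps are good.

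**Theorem** (Selinger [S2, Theorem 5.6]). *Let $f$ be any Thurston map.*

*(a) $\Gamma_f$ is admissible, and it is empty or a simple obstruction.*

*(b) Every admissible multicurve that does not cross $\Gamma_f$ contains $\Gamma_f$. In particular, no proper subset of $\Gamma_f$ is admissible.*

*(c) Every admissible simple obstruction contains $\Gamma_f$.*

*Thus $\Gamma_f$ is the unique minimal admissible simple obstruction, where the empty multicurve is allowed.*

The word "simple" does not appear in the statement in [S2]. The uniqueness proof there uses that a competing obstruction does not cross $\Gamma_f$, which is the hypothesis of (b). An example in §4 shows that uniqueness is false without such a restriction.

### Previous proofs, and what is new

Pilgrim introduced $\Gamma_f$ in [P1], building on Douady and Hubbard [DH]. He conjectured in [P2] that its first-return maps with hyperbolic orbifold are unobstructed. Selinger [S1] proved this by extending Thurston's pullback map continuously to the augmented Teichmüller space. Bonnot and Yampolsky [BY] gave another approach to that case, using surgery and Minsky's product regions theorem.

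The only proof of the full theorem that I know is in [S2]. Besides Pilgrim's results, it uses:

- Thurston's theorem;
- the extension theorem of [S1] and a compactified finite cover of moduli space;
- continuity of moduli under Hausdorff limits;
- a three-case analysis of how extremal annuli abut, with a reduction to positive matrices.

The proof below needs none of these. Its new step is Lemma 1, which says that the Strebel differentials of a non-degenerating obstruction are almost invariant, with an explicit error. Only rational functions and their flat cylinders then have to pass to a limit. All simple obstructions and all orbifolds are treated at once. Minimality is proved by exhibiting crossing curves of bounded length in the surfaces $X_n$ themselves.

Several ideas are borrowed. Strebel differentials are applied to obstructions of a single rational map in [DH, §4] and [M, Appendix B]. The monotone quantity $r_n$ below, the idea of passing to a limit in which it is constant, and the homeomorphism case of (b) come from [S2]. Lemma 2 is an elementary form of known facts about degenerating covers [S1, A]; we prove it directly.

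## 2. Standard tools

**Simple obstructions.** A nonempty multicurve is a simple obstruction if and only if its matrix satisfies $Mv\ge v$ for some $v>0$.

Indeed, such a $v$ gives $M_{11}v_1\ge v_1>0$ in every block form as above. Conversely, take $v\ge0$ with $Mv\ge v$ and with maximal support. The vector $Mv$ satisfies the same inequality, so it has the same support. If some curves lie outside the support, listing them first gives a block form. A nonnegative Perron–Frobenius eigenvector of $M_{11}$, with eigenvalue at least $1$, could then be added to $v$ to enlarge its support.

Every obstruction contains a simple one, namely the support of a Perron–Frobenius eigenvector.

**Moduli** [DH, §6]. Put $w_n(\gamma)=\pi/\ell_n(\gamma)$. This is the modulus of the annular cover of $X_n$ associated with $\gamma$. By Grötzsch's inequality, disjoint annuli homotopic to $\gamma$ have total modulus at most $w_n(\gamma)$. By the collar lemma, the curves of a multicurve have disjoint collars of moduli at least $w_n(\gamma)-1$, and
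$$w_n(\gamma)\to\infty\quad\Longrightarrow\quad\sup_{\alpha\text{ crossing }\gamma}w_n(\alpha)\to0.\tag{1}$$

A covering divides the modulus of an annulus by its degree. So if $X_n$ contains disjoint annuli of moduli $m_i$ about curves $\gamma_i$, then
$$w_{n+k}\ge T^k\Big(\sum_i m_i\gamma_i\Big)\qquad(k\ge0).\tag{2}$$

**Pilgrim's dichotomy** [P1]. *$\Gamma_f$ is completely invariant, and it is empty or a simple obstruction. The numbers $w_n(\gamma)$, for $n\ge0$ and $\gamma\notin\Gamma_f$, are uniformly bounded.*

This is also the starting point of [S2]. The version for arbitrary marked maps is obtained in [S1] through the augmented Teichmüller space. To avoid that dependence, the appendix gives a direct proof.

**Curves in a piece.** The curves of $(\hat S,Q_S)$ are the curves that lie in $S$ and are not in $\Gamma$. We call them *interior* to $S$. Crossing means the same in $\hat S$ as in $S^2$.

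If $\gamma$ is disjoint from $\Gamma$, any lift of $\gamma$ whose class is interior to $S$ lies in $S'$. Such a lift exists only if $\gamma$ is interior to the successor of $S$. In particular, if $S$ has period $p$, the operator $T_F$ of its first-return map is the block of $T^p$ on the curves interior to $S$.

For $\alpha$ interior to such an $S$, let $|T_F^n\alpha|$ be the sum of the coefficients of $T_F^n\alpha$. Fewer than $|Q|$ of them are nonzero. So (2) gives $\varepsilon>0$ such that, whenever $T_F^n\alpha\ne0$,
$$\text{some essential $F^n$-lift $\alpha_n$ of $\alpha$ has }\ w_{pn}(\alpha_n)\ge\varepsilon\,|T_F^n\alpha|.\tag{3}$$

**Slopes** (see [DH, §9]). Let $F$ be a $(2,2,2,2)$-map and $L=L_F$, so $\det L=\deg F$. A curve with two points of $P_F$ on each side lifts homeomorphically to the torus. Its *slope* is the resulting primitive homology class, up to sign. Every slope occurs, and curves of different slopes cross.

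Suppose $L^nu'=\pm ku$, with $u,u'$ primitive and $k>0$. Taking preimages on the torus shows that a curve $\alpha$ of slope $u$ has $(\det L)^n/k$ lifts under $F^n$, each of slope $u'$ and degree $k$. Hence
$$|T_F^n\alpha|=(\det L)^n/k^2.\tag{4}$$

**Strebel's theorem** [St, §§17, 21]. *Let $\{\gamma_i\}$ be a nonempty multicurve on a finitely punctured Riemann sphere $X$, and let $v_i>0$. There are $r>0$ and a holomorphic quadratic differential $q$ on $X$ with $\int|q|=1$ such that the following holds. Up to a null set, $X$ is a disjoint union of flat cylinders $A_i$ of moduli $rv_i$, swept out by closed horizontal trajectories homotopic to $\gamma_i$. These trajectories minimize $|q|^{1/2}$-length in their homotopy class.*

## 3. Obstructions that do not degenerate

Let $\Delta=\{\gamma_i\}$ be a simple obstruction for $f$ with matrix $M$, and fix $v>0$ with $Mv\ge v$. Strebel's theorem on $X_n$ gives a differential $q_n$ with cylinders $A_{n,i}$ of moduli $r_nv_i$ and circumferences $c_{n,i}$. Their total area is
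$$r_n\sum_i v_i\,c_{n,i}^2=1.\tag{5}$$

**Lemma 1.** *There is a function $t_n\ge0$ on $X_{n+1}$, taking at most $d|\Delta|+1$ values, such that*
$$\int_{X_{n+1}}\Big(|q_{n+1}|^{1/2}-t_n\,|f^*q_n|^{1/2}\Big)^2\le1-\frac{r_n}{r_{n+1}}.\tag{6}$$
*In particular, $r_n$ is nondecreasing.*

*Proof.* Each component $B$ of each $f^{-1}(A_{n,j})$ is a flat cylinder in the metric $|f^*q_n|^{1/2}$. If $B$ is homotopic to some $\gamma_i$, let $t_n$ on $B$ be the constant that rescales its circumference to $c_{n+1,i}$. Elsewhere put $t_n=0$. Write $\rho=t_n|f^*q_n|^{1/2}$ and $\sigma=|q_{n+1}|^{1/2}$.

The cylinders $B$ homotopic to $\gamma_i$ have total modulus $r_n(Mv)_i$. By (5),
$$\int\rho^2=r_n\sum_i(Mv)_i\,c_{n+1,i}^2\ge\frac{r_n}{r_{n+1}}.$$
Each horizontal circle of such a $B$ has $\rho$-length $c_{n+1,i}$ and $\sigma$-length at least $c_{n+1,i}$. Integrating over the heights of the cylinders gives $\int\sigma\rho\ge\int\rho^2$. Therefore
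$$\int(\sigma-\rho)^2=1-2\int\sigma\rho+\int\rho^2\le1-\int\rho^2\le1-\frac{r_n}{r_{n+1}}.\qquad\blacksquare$$

For the rest of this section, $S$ is a periodic piece of $\Gamma_f$ whose first-return map $F$ has degree at least $2$. Replacing $f$ by $f^p$ and $X_n$ by $X_{pn}$, we assume that the period is $1$. By Pilgrim's dichotomy, this does not change $\Gamma_f$.

Choose $a_0,a_1,a_\infty\in Q$ with distinct images under $\kappa$. Let $h_n:S^2\to\hat{\mathbb C}$ uniformize the $n$th complex structure and send these points to $0,1,\infty$. We identify $X_n$ with $\hat{\mathbb C}\setminus h_n(Q)$. Then $f$ becomes the rational map $f_n=h_n\circ f\circ h_{n+1}^{-1}$. Put
$$Q'=f^{-1}(Q),\qquad E=F^{-1}(Q_S)=\kappa'(Q').$$

**Lemma 2.** *Every sequence of indices $n\to\infty$ has a subsequence along which the following hold.*

*(i) $h_n|_Q\to z\circ\kappa$ and $h_{n+1}|_{Q'}\to z'\circ\kappa'$, for injections $z:Q_S\to\hat{\mathbb C}$ and $z':E\to\hat{\mathbb C}$.*

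*(ii) $f_n$ converges locally uniformly off $z'(E)$ to a rational map $g$ of degree $\deg F$. For $y\in E$, the map $g$ sends $z'(y)$ to $z(F(y))$ with local degree $\deg_yF$.*

*Proof.* (i) Pass to a subsequence along which all these points converge. Two distinct points $x,y\in Q$ have the same limit if and only if annuli in $X_n$ with moduli tending to infinity separate $\{x,y\}$ from two of $a_0,a_1,a_\infty$. By Pilgrim's dichotomy, this happens if and only if a curve of $\Gamma_f$ separates them in this way. That is equivalent to $\kappa(x)=\kappa(y)$, because each complementary disc of $S$ contains at most one of $a_0,a_1,a_\infty$.

The covering $X_{n+1}\setminus Q'\to X_n$ is a local isometry of degree $d$. So in its domain the components of $f^{-1}(\Gamma_f)$ have lengths tending to zero, and all other simple closed geodesics have lengths bounded below. The same argument therefore applies to $Q'$ and $\kappa'$.

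(ii) Let $x\in Q$ with $\kappa(x)\ne\kappa(a_\infty)$. The zeros and poles of $f_n-h_n(x)$ lie in $h_{n+1}(Q')$. We claim that its divisor converges to the image under $z'$ of
$$F^*[\kappa(x)]-F^*[\kappa(a_\infty)].\tag{7}$$
At points of $S'$ the multiplicities agree by the definition of $F$. If $D$ is a complementary disc of $S'$ and $y=\kappa'(D)$, then $f$ wraps $\partial D$ positively $\deg_yF$ times around the boundary of the disc $\kappa^{-1}(F(y))$. By the argument principle, the number of zeros minus poles in $D$ is the coefficient of $y$ in (7). This proves the claim.

Factor $f_n-h_n(x)$ into linear factors. We see that, after division by nonzero constants, it converges locally uniformly off $z'(E)$ to a rational function $G_x$ with this limit divisor.

In particular, $f_n/\lambda_n\to G_{a_0}$ for some constants $\lambda_n$, and we may assume $\lambda_n\to\lambda\in\hat{\mathbb C}$. If $\lambda=0$, then $f_n-1\to-1$, so $G_{a_1}$ is constant. If $\lambda=\infty$, then $(f_n-1)/\lambda_n\to G_{a_0}$, so $G_{a_1}$ is proportional to $G_{a_0}$. Both contradict (7).

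Hence $f_n\to g=\lambda G_{a_0}$, and each $g-z(\kappa(x))$ is a nonzero multiple of $G_x$. Reading off the divisors gives (ii). $\blacksquare$

**Proposition 3.** *If $F$ has a simple obstruction $\Delta$, then $F$ is a $(2,2,2,2)$-map, and every curve of $\Delta$ has two points of $P_F$ on each side.*

*Proof.* The multicurve $\Delta$ is also a simple obstruction for $f$, and none of its curves is in $\Gamma_f$. Since $r_nv_i\le w_n(\gamma_i)$, the nondecreasing sequence $r_n$ is bounded. So the right side of (6) tends to zero.

The $q_n$ have norm $1$, so they form a normal family away from the limiting marked points. By a diagonal argument, choose a sequence of indices $n$ such that, for every fixed $k\ge0$:

- Lemma 2 holds along the indices $n+k$, with limits $z_k,z'_k,g_k$;
- $q_{n+k}\to\omega_k$ locally uniformly off $z_k(Q_S)$.

Note that $z'_k=z_{k+1}$ on $Q_S$. By Fatou's lemma $\omega_k$ is integrable. So it is a rational differential with at most simple poles, all in $z_k(Q_S)$.

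We write Steps 1 and 2 for $k=0$; they hold equally for every $k$. In them we may pass to further subsequences, since this does not change the limits.

*Step 1: $\omega_0\neq0$, and each side of each $\gamma_i$ contains at least two points of $Q_S$ that $z_0$ sends to poles.*

The flat coordinate on $A_{n,i}$ gives a conformal embedding
$$\phi_{n,i}:\{0<\operatorname{Im}\zeta<r_0v_i\}/\mathbb Z\to X_n,\qquad \phi_{n,i}^*q_n=c_{n,i}^2\,d\zeta^2.$$
These maps omit $0,1,\infty$. By Montel's theorem and (5), we may assume $\phi_{n,i}\to\phi_i$ and $c_{n,i}\to c_i$, where the $c_i$ are finite and not all zero.

Each side of $\gamma_i$ contains two points of $Q$ with distinct limits. So the image of the middle circle cannot shrink to a point, and $\phi_i$ is not constant. By Hurwitz's theorem, $\phi_i$ is injective and omits $z_0(Q_S)$. The image of its middle circle separates $z_0(Q_S)$ as $\gamma_i$ separates $Q_S$.

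In the limit, $\phi_i^*\omega_0=c_i^2\,d\zeta^2$. Thus $\omega_0\ne0$, and consequently every $c_i$ is positive. The image of each middle circle is therefore a closed trajectory of $\omega_0$. By the argument principle, the orders of $\omega_0$ on either side of it sum to $-2$. This proves Step 1.

*Step 2: $\omega_1$ is a constant multiple of $g_0^*\omega_0$.*

We may assume that the integrand in (6) tends to zero almost everywhere. Then $t_n\to|\omega_1/g_0^*\omega_0|^{1/2}$ almost everywhere. We may also assume that each of the boundedly many values of $t_n$ converges in $[0,\infty]$. So, off a null set, the absolute value of the rational function $\omega_1/g_0^*\omega_0$ takes only finitely many values. This function is therefore constant.

*Step 3: counting zeros.* By Steps 1 and 2,
$$\operatorname{ord}_x\omega_{k+1}+2=\deg_xg_k\cdot\big(\operatorname{ord}_{g_k(x)}\omega_k+2\big).\tag{8}$$
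So $\omega_{k+1}$ has at least twice as many zeros as $\omega_k$, counted with multiplicity. But each $\omega_k$ has four more poles than zeros, and hence at most $|Q_S|-4$ zeros. It follows that no $\omega_k$ has a zero, and each has exactly four poles.

Let $Z_k\subset Q_S$ be the four points that $z_k$ sends to these poles. Define $\nu_k:\hat S\to\{1,2\}$ to be $2$ exactly on $Z_k$. By (8) and Lemma 2,
$$\nu_k(F(y))=\deg_yF\cdot\nu_{k+1}(y)$$
for $y\in E$. Off $E$ both sides equal $1$. Iterating gives
$$\nu_0(F^k(y))=\deg_yF^k\cdot\nu_k(y)\qquad(y\in\hat S).$$

Thus every $F^k$ has local degrees at most $2$ and critical values in $Z_0$. A point of $Z_0$ has at most four noncritical preimages under $F^k$, since they lie in $Z_k$. So it is a critical value as soon as $\deg F^k>4$. Hence $P_F=Z_0$ and $F$ is a $(2,2,2,2)$-map. Step 1 gives the assertion about $\Delta$. $\blacksquare$

## 4. Proof of the theorem

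**(a)** By Pilgrim's dichotomy, it remains to show that every first-return map $F$ of $\Gamma_f$ of degree at least $2$ is good. Every obstruction contains a simple one, so Proposition 3 gives everything except the condition on eigenvalues.

Suppose $F$ is a $(2,2,2,2)$-map and $L_F$ has distinct integer eigenvalues $m_1,m_2$. Their product is positive, so we may assume $|m_1|<|m_2|$. Take a curve $\alpha$ whose slope is an eigenvector for $m_1$. By (4),
$$|T_F^n\alpha|=|m_2/m_1|^n\to\infty.$$
By (3), there are interior curves $\alpha_n$ with $w_{pn}(\alpha_n)\to\infty$. They are not in $\Gamma_f$, which contradicts Pilgrim's dichotomy.

**(b)** Let $\Gamma$ be admissible and not cross $\Gamma_f$, and suppose $\Gamma_f\not\subset\Gamma$. Take $v>0$ on $\Gamma_f$ with $Tv\ge v$.

Each curve of $\Gamma_f\setminus\Gamma$ is interior to a piece of $\Gamma$. It is a lift of a curve of $\Gamma_f$, and that curve must be interior to the successor piece. So there is a cycle of pieces that all have interior curves belonging to $\Gamma_f$.

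Let $S$ be any piece of this cycle, with period $p$ and first-return map $F$. Let $\Delta\neq\emptyset$ be the set of curves of $\Gamma_f$ interior to $S$. Only curves of $\Delta$ contribute to the coefficients of $T^pv$ on $\Delta$. Hence $T_F(v|_\Delta)\ge v|_\Delta$, and $\Delta$ is a simple obstruction for $F$. Since $F$ is good, it is a homeomorphism or a $(2,2,2,2)$-map.

Fix $\gamma\in\Delta$. We find a curve $\alpha$ interior to $S$ such that, for infinitely many $n$,
$$|T_F^n\alpha|=1\quad\text{and every $F^n$-lift of $\alpha$ crosses }\gamma.\tag{9}$$
Then (3) contradicts (1), because $\gamma\in\Gamma_f$.

*If $F$ is a homeomorphism,* it permutes $\Delta$. Take any $\alpha$ crossing $\gamma$, and let $n$ run through the multiples of the period of $\gamma$.

*If $F$ is a $(2,2,2,2)$-map,* all curves of $\Delta$ have slopes, since $F$ is good. They are disjoint, so they have a common slope $u_0$. One of them has a lift in $\Delta$, so $L_Fu_0=mu_0$ for a nonzero integer $m$. As $F$ is good, $m$ is a double eigenvalue. Thus $N=L_F-mI$ satisfies $N^2=0$ and $Nu_0=0$. When $m$ divides $n$,
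$$L_F^n=m^nU,\qquad U=I+\tfrac nmN\in\mathrm{SL}_2(\mathbb Z),\qquad Uu_0=u_0.$$
Take $\alpha$ of slope $u\ne\pm u_0$. Its $F^n$-lifts have slope $U^{-1}u\ne\pm u_0$, so they cross $\gamma$. Formula (4) with $k=|m|^n$ gives $|T_F^n\alpha|=1$. This proves (9), and hence (b).

**(c)** On a simple obstruction $\Gamma$, inequality (2) gives $w_n\ge\varepsilon T^nv\ge\varepsilon v>0$ for all $n$. By (1), $\Gamma$ does not cross $\Gamma_f$. So (b) applies. $\blacksquare$

The other principal result of [S2], the generalized Pilgrim conjecture, follows at once.

**Corollary.** *A Thurston map is good if and only if its canonical obstruction is empty. Hence every first-return map of $\Gamma_f$ of degree at least $2$ has empty canonical obstruction.*

*Proof.* A Thurston map is good exactly when the empty multicurve is admissible. Apply (a) and (b). $\blacksquare$

**Example: uniqueness fails among non-simple obstructions.** Let $f(re^{i\theta})=re^{2i\theta}$ and $Q=\{0,1,2,3,\infty\}$. Let $\beta$ and $\beta'$ bound thin neighbourhoods of $[1,3]$ and $[1,2]$, and let $\eta=\{|z|=5/2\}$. Then
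$$T\beta=\beta,\qquad T\beta'=\beta',\qquad T\eta=\eta/2.$$

The map $f$ is not good. The simple obstruction $\{\beta\}$ is admissible: one first-return map is a homeomorphism, and the other has only three marked points. So $\Gamma_f=\{\beta\}$.

The non-simple obstruction $\{\beta',\eta\}$ is also admissible, since each of its spheres has three marked points. Its only proper subset that is an obstruction is $\{\beta'\}$, which is not admissible by (c). So $\{\beta',\eta\}$ is a second minimal admissible obstruction.

## Appendix. Pilgrim's dichotomy

The argument follows ideas of [DH, §§7–8] and [P1]. It makes no assumption on $Q$ or on the orbifold.

By the collar lemma there is a universal $w_*$ such that closed geodesics of length less than $\pi/w_*$ are multiples of pairwise disjoint simple geodesics. Call $\delta$ *short at time $n$* if $w_n(\delta)>w_*$. In particular, $\Gamma_f$ is a multicurve. There are constants $K,C$, independent of $n$ and $\gamma$, such that
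$$w_n\le Kw_{n+1},\qquad w_{n+1}(\gamma)\le C+\sum_{\delta\text{ short at time }n}T_{\gamma\delta}\,w_n(\delta).\tag{10}$$

For the first inequality, take a $K$-quasiconformal map $X_0\to X_1$ isotopic to the identity. It lifts to such a map $X_n\to X_{n+1}$ for every $n$.

For the second, cut the collar of $\gamma$ in $X_{n+1}$ along the horizontal circles through the points of $f^{-1}(Q)$. This gives at most $d|Q|+1$ annuli, of total modulus at least $w_{n+1}(\gamma)-1$. They are pairwise non-homotopic in the cover $X_{n+1}\setminus f^{-1}(Q)$ of $X_n$.

If one of them has modulus $m>w_*$, its geodesic in that cover has length at most $\pi/m$. The geodesic is therefore a lift, of some degree $e$, of a short curve $\delta$, and $m\le w_n(\delta)/e$. Distinct annuli give distinct lifts. Summing proves (10).

Let $\Gamma$ be the union of all simple obstructions contained in $\Gamma_f$. Adding their vectors gives $v>0$ on $\Gamma$ with $Tv\ge v$. The support of $Tv$ contains $\Gamma$, and it lies in $\Gamma_f$ by (2) applied to collars. It is empty or a simple obstruction, because $T(Tv)\ge Tv$. So it equals $\Gamma$, and $\Gamma$ is completely invariant.

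It remains to show that $R_n=\sup_{\gamma\notin\Gamma}w_n(\gamma)$ is bounded, since this also gives $\Gamma=\Gamma_f$. Suppose not. Choose a sequence of times $n$ with $R_n\to\infty$ and $R_n\ge R_j$ for all $j\le n$.

At most $|Q|-3$ curves are short at any time, and only finitely many matrices of multicurves occur. After passing to a subsequence, we therefore find nonempty ordered multicurves $\Delta_n$, containing no curve of $\Gamma$, such that:

- their matrix $M$ does not depend on $n$;
- $w_n/R_n\to0$ uniformly off $\Gamma\cup\Delta_n$;
- for each $k\ge0$, the vector $w_{n-k}|_{\Delta_n}/R_n$ has a limit $x_k\le\mathbf 1$, and $x_0>0$.

By the first inequality in (10), $w_{n-k}/R_n\to0$ uniformly off $\Gamma\cup\Delta_n$, for each fixed $k$. Curves of $\Gamma$ have no lifts in $\Delta_n$. So the second inequality gives $x_k\le Mx_{k+1}$, and hence
$$0<x_0\le M^k\mathbf 1\qquad\text{for all }k.$$
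Neither $M$ nor a block $M_{11}$ as in §1 can then have spectral radius less than $1$. Thus $\Delta_n$ is a simple obstruction. Choose $u>0$ with $Mu\ge u$.

For a fixed $\varepsilon>0$ and all large $n$ in our sequence, the collars of $\Delta_n$ in $X_n$ have moduli at least $\varepsilon R_nu$. By (2),
$$w_j|_{\Delta_n}\ge\varepsilon R_nu\qquad\text{for all }j\ge n.$$
So for large $n$ the curves of $\Delta_n$ stay short forever. These $\Delta_n$ therefore all lie in one multicurve, and some $\Delta$ occurs infinitely often among them. The last inequality shows that $\Delta\subset\Gamma_f$. This contradicts the definition of $\Gamma$. $\blacksquare$
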